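\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cP{{\mathcal P}}
\newcommand\fX{{\mathfrak X}}
\newcommand\one{{\bf 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Large deviations for persistence diagrams and Betti numbers in the thermodynamic regime}
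\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the large deviation principle for persistence diagrams of random \v{C}ech complexes in the thermodynamic regime. It holds in every dimension and degree, for binomial and Poisson point processes with an arbitrary density on $\R^N$ or on a $C^1$ submanifold. For uniform points in a cube, we also prove it for Betti numbers and persistent Betti numbers. When $N\ge3$ and $1\le k\le N-1$, the rate function of the $k$th Betti number vanishes above the mean. We show that the upper tail is then $\exp(-\Theta(n^{1/\gamma}\log n))$, where $\gamma=\min\{k+1,\lceil N/2\rceil\}$.
\end{abstract}

\noindent\textit{Keywords:} large deviations, persistence diagrams, Betti numbers, random geometric complexes, thermodynamic regime, manifolds

\section{Introduction}
Persistence diagrams and Betti numbers are the standard summaries of the shape of a point cloud. To decide whether an observed shape could have been produced by chance, one needs to know both the typical value of these summaries for a random sample and the probability of an atypical value. The first question is well understood. This paper is about the second.

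Let $X\subset\R^N$ be finite. For non-empty $\sigma\subset X$, let $\rho(\sigma)$ be the radius of the smallest closed ball containing $\sigma$. The \textit{\v{C}ech complex} is $\cC(X,r)=\{\sigma\colon\rho(\sigma)\le r\}$. By the nerve lemma, it is homotopy equivalent to the union of the closed balls $B(x,r)$, $x\in X$. We take homology with coefficients in a fixed field. As $r$ grows, $k$-dimensional homology classes are born and die. The pairs of birth and death radii form the \textit{persistence diagram} $\xi_k(X)$, a counting measure on
\[
\Delta=\{(b,d)\colon 0\le b<d\le\infty\}.
\]
For $s\le t$, the \textit{persistent Betti number} $\beta_k^{s,t}(X)=\xi_k(X)([0,s]\times(t,\infty])$ is the rank of the map $H_k(\cC(X,s))\to H_k(\cC(X,t))$. The ordinary Betti number is $\beta_k(X,r)=\beta_k^{r,r}(X)$. See \cite{EH} for background.

Let $\cM\subset\R^N$ be an embedded $C^1$ manifold of dimension $1\le m\le N$. It may have a boundary and need not be compact. Let $Z_1,Z_2,\dots$ be i.i.d.\ points with density $\kappa$ with respect to the volume measure $dz$ of $\cM$, and let $N_n$ be an independent Poisson variable with mean $n$. We study the rescaled binomial and Poisson point processes
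\[
\fX_n=n^{1/m}\{Z_1,\dots,Z_n\},\qquad \cP_n=n^{1/m}\{Z_1,\dots,Z_{N_n}\}.
\]
After this rescaling, radii tending to zero give the sparse regime, fixed radii give the \textit{thermodynamic regime}, and radii tending to infinity give the dense regime. We call the case $\cM=\R^N$ the Euclidean setting, and there we write $f$ for the density.

We first review what is known. In the thermodynamic regime, laws of large numbers and central limit theorems have been proved for Betti numbers and persistent Betti numbers \cite{YSA,HST,GTT,KP}. Let $\cP_L(\lambda)$ be a Poisson point process of intensity $\lambda$ on a cube of volume $L$ in $\R^m$. Hiraoka, Shirai and Trinh \cite{HST} showed that $L^{-1}\Ex[\xi_k(\cP_L(\lambda))]$ converges vaguely to a Radon measure $\nu_k(\lambda)$ as $L\to\infty$. Goel, Trinh and Tsunoda \cite{GTT} extended the laws of large numbers to compact manifolds and to densities lying in every $L^p$, $p<\infty$.

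Large deviation principles (LDPs) are known in two neighboring settings. Hirsch and Owada \cite{HO} treated the sparse regime, where the relevant cycles come from small isolated clusters; see \cite{ST} for moderate deviations in that regime. Hiraoka, Kanazawa, Miyanaga and Tsunoda \cite{HKMT} treated persistence diagrams of random cubical filtrations, which have a bounded number of cells per unit volume. Neither feature is present in the thermodynamic regime. The general theories in \cite{SeY,ScY} need exponential moment estimates, which simplex counts do not satisfy. To our knowledge, the LDP in the thermodynamic regime has been open for all $k\ge1$, even for homogeneous Poisson point processes. The best tail bound for $\beta_k$ that we know is the concentration inequality of \cite{YSA}. For deviations of order $n$, it gives $\exp(-n^{1/(4k)})$ up to a polynomial factor.

Our first result solves the problem for persistence diagrams, with no assumption on the density. For $\varphi\in C_c(\Delta)$, write $\nu(\varphi)=\int\varphi\,d\nu$ and $F_\varphi(X)=\int\varphi\,d\xi_k(X)$.

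\begin{theorem}[For persistence diagrams]\label{thm:diagram}
Let $k\ge0$. For every $\varphi\in C_c(\Delta)$ and $\lambda\ge0$, the limit
\[
\hat\Lambda_k^{(m)}(\varphi,\lambda)=\lim_{L\to\infty}\frac1L\log\Ex\big[e^{F_\varphi(\cP_L(\lambda))}\big]
\]
exists and is finite. For every probability density $\kappa$ on $\cM$, the random measures $\xi_k(\cP_n)/n$ and $\xi_k(\fX_n)/n$ satisfy the LDP with speed $n$ in the space of Radon measures on $\Delta$ with the vague topology. The rate functions are, respectively,
\begin{align*}
I^{\rm Poi}(\nu)&=\sup_{\varphi\in C_c(\Delta)}\Big\{\nu(\varphi)-\int_\cM\hat\Lambda_k^{(m)}(\varphi,\kappa(z))\,dz\Big\},\\
I^{\rm bin}(\nu)&=\sup_{\varphi\in C_c(\Delta),\,a>0}\Big\{\nu(\varphi)+1-a+\log a-\int_\cM\hat\Lambda_k^{(m)}(\varphi,a\kappa(z))\,dz\Big\}.
\end{align*}
Both are good and convex, and both vanish exactly at $\bar\nu=\int_\cM\nu_k(\kappa(z))\,dz$.
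\end{theorem}

Thus the rate functions on all manifolds of dimension $m$ are determined by the homogeneous Poisson point process on $\R^m$. The function $\hat\Lambda_k^{(m)}$ has the following properties.
\begin{enumerate}[(i)]
\item \textit{Scaling:} for $\lambda>0$, $\hat\Lambda_k^{(m)}(\varphi,\lambda)=\lambda\hat\Lambda_k^{(m)}(\varphi(\lambda^{-1/m}\,\cdot\,),1)$.
\item \textit{Continuity and growth:} it is continuous in $\lambda$, and $|\hat\Lambda_k^{(m)}(\varphi,\lambda)|\le C_\varphi\lambda$.
\end{enumerate}
The first follows by dilating the process, and the second is part of Proposition~\ref{prop:cube}.

The vague topology does not see points near the diagonal of $\Delta$, but ordinary Betti numbers do, and they behave differently. Their lower tail is exponentially small in $n$ in every dimension. In dimension three, however, the upper tails of $\beta_1$ and $\beta_2$ are $\exp(-\Theta(\sqrt n\log n))$. Theorems~\ref{thm:betti} and~\ref{thm:tail} give the precise statements for all $k$ and $N$.

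Our method starts from the key idea of \cite{GTT}. Space is cut into blocks of fixed volume, the effect of the cutting on homology is bounded by counting simplices, and the density and the metric are replaced locally by constant ones. This produces a sum of independent terms. At the scale of large deviations the simplex count is too crude, because $\sqrt n$ points in one unit cube already span order $n$ edges, and this event has probability $e^{-o(n)}$. For persistence diagrams, we therefore first move the points to a fine lattice. The diagram changes little, and on the lattice the simplex count gives a deterministic bound. For Betti numbers, we replace the simplex count by a local estimate with the optimal exponent.

Several other ingredients are borrowed. Edelsbrunner, Kahle and Kanazawa \cite{EKK} used snapping to a grid to bound persistent Betti numbers linearly; see also \cite{Sheehy}. Edelsbrunner and Pach \cite{EP} found the largest possible order of $\beta_k$, and our Lemma~\ref{lem:cluster} is a variant of their construction that tolerates polynomially small perturbations. Lemma~\ref{lem:gluing} uses the superadditivity method of Ruelle and Lanford \cite{Lanford}. Chatterjee and Harel \cite{CH} showed that a dense cluster governs the upper tail of the number of edges in a random geometric graph.

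Section~\ref{sec:main} states the results on Betti numbers. Section~\ref{sec:diagram} develops the block approximation for persistence diagrams, and Section~\ref{sec:betti} treats Betti numbers. The proof of Theorem~\ref{thm:diagram} is completed in Section~\ref{sec:manifold}, which does not depend on Section~\ref{sec:betti}.

\section{Main Results}\label{sec:main}
Random elements $V_n$ satisfy the LDP with speed $n$ and lower semicontinuous rate function $I\ge0$ if
\[
\liminf_{n\to\infty}\frac1n\log\Prob(V_n\in U)\ge-\inf_UI,\qquad
\limsup_{n\to\infty}\frac1n\log\Prob(V_n\in A)\le-\inf_AI
\]
for all open $U$ and closed $A$. The LDP is \textit{weak} if the upper bound is required only for compact $A$. The rate function is \textit{good} if its sublevel sets are compact. In $\R^l$, the weak LDP holds as soon as, for every $y$, both the upper and the lower limit of $n^{-1}\log\Prob(|V_n-y|<\delta)$ tend to $-I(y)$ as $\delta\to0$. A weak LDP together with exponential tightness gives the LDP with a good rate function. For these two facts, see \cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ}.

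The results on Betti numbers concern the Euclidean setting. Let $0\le k\le N-1$, and put
\[
\gamma=\min\{k+1,\lceil N/2\rceil\}.
\]
Then $\gamma\ge2$ exactly when $N\ge3$ and $k\ge1$. We denote by $\bar\beta$ the limit in probability of $\beta_k^{s,t}(\cP_n)/n$; its existence is also shown in Lemma~\ref{lem:conc}. For $s=t$, it is the constant in the strong law of \cite{GTT}.

\begin{theorem}[For Betti numbers]\label{thm:betti}
Let $f$ be the uniform density on $[0,1]^N$, and let $0<s\le t<\infty$. Then each of $\beta_k^{s,t}(\cP_n)/n$ and $\beta_k^{s,t}(\fX_n)/n$ satisfies the LDP in $\R$ with speed $n$ and a convex rate function.
\begin{enumerate}[\rm(a)]
\item If $s<t$ or $\gamma=1$, the rate function is good and vanishes exactly at $\bar\beta$.
\item If $s=t$ and $\gamma\ge2$, the rate function vanishes exactly on $[\bar\beta,\infty)$.
\end{enumerate}
\end{theorem}

In case (b), the upper tail has a smaller speed, which the next theorem identifies.

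\begin{theorem}[For the upper tail]\label{thm:tail}
Let $N\ge3$, $1\le k\le N-1$ and $s=t=r>0$. Assume that $f$ is bounded, has compact support, and is bounded away from zero on some ball. There are constants $0<c<C<\infty$, depending only on $N$, such that for every $\delta>0$ and all sufficiently large $n$,
\[
e^{-C(\delta n)^{1/\gamma}\log n}\le\Prob\big(\beta_k(\cP_n,r)\ge(\bar\beta+\delta)n\big)\le e^{-c(\delta n)^{1/\gamma}\log n}.
\]
The same bounds hold for $\fX_n$.
\end{theorem}

\begin{remark}
Unlike Theorem~\ref{thm:diagram}, Theorem~\ref{thm:betti} is proved only for the uniform density. For other bounded densities with compact support, we obtain Theorem~\ref{thm:tail} and the exponential bounds of Lemma~\ref{lem:conc}. We do not determine a sharp constant in Theorem~\ref{thm:tail}.
\end{remark}

We shall compare complexes by the following form of an estimate from \cite{YSA,HST}. Let $S_j(\cK)$ be the number of $j$-simplices of a finite complex $\cK$. For $\cK\subset\cL$, let $\beta_k(\cK,\cL)$ be the rank of $H_k(\cK)\to H_k(\cL)$.

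\begin{lemma}\label{lem:simplex}
If $\cK'\subset\cK\subset\cL$ and $\cK'\subset\cL'\subset\cL$, then
\[
|\beta_k(\cK,\cL)-\beta_k(\cK',\cL')|\le S_k(\cK)-S_k(\cK')+S_{k+1}(\cL)-S_{k+1}(\cL').
\]
\end{lemma}
\begin{proof}
In terms of the spaces of cycles and boundaries,
\[
\beta_k(\cK,\cL)=\dim\big(Z_k(\cK)+B_k(\cL)\big)-\dim B_k(\cL).
\]
On passing from $(\cK',\cL')$ to $(\cK,\cL)$, each of the two dimensions increases by an amount between zero and the stated bound.
\end{proof}

We write $|X|$ for the cardinality of $X$. Given $|\cP_n|=n$, the process $\cP_n$ has the law of $\fX_n$. By Stirling's formula, for every measurable set $A$ of configurations,
\begin{equation}\label{eq:depoisson}
\Prob(\cP_n\in A,\ |\cP_n|=n)\le\Prob(\fX_n\in A)\le3\sqrt n\,\Prob(\cP_n\in A,\ |\cP_n|=n).
\end{equation}

\subsection{Motivation for the exponent $\gamma$}
The following heuristic is not used in the proofs. By \cite{EP}, the largest $k$th Betti number of a \v{C}ech complex on $M$ points of $\R^N$ has order $M^\gamma$. So about $(\delta n)^{1/\gamma}$ points can create $\delta n$ extra holes. If each point has to be placed only with polynomial precision, it costs a factor $n^{-O(1)}$ in probability. This suggests Theorem~\ref{thm:tail}. Almost all of these holes are very short-lived, so they do not affect Theorem~\ref{thm:diagram}.

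\section{Persistence diagrams in the Euclidean setting}\label{sec:diagram}
We first show that $F_\varphi$ is nearly additive on all finite configurations. We then approximate it by sums of independent variables in the homogeneous case.

\subsection{Deterministic estimates}
Call a map $T$ an \textit{$\eta$-isometry} if $(1+\eta)^{-1}|x-y|\le|Tx-Ty|\le(1+\eta)|x-y|$ on its domain.

\begin{definition}
A measurable $\R^l$-valued function $F$ of finite subsets of $\R^N$ is \textit{admissible} if $|F(X)|\le C|X|$ for some constant $C$, and for every $\varepsilon>0$ there are $K,R,\eta>0$ such that, for all $X$:
\begin{enumerate}
\item[(A1)] $|F(X)-F(Y)|\le\varepsilon|X|+K|X\setminus Y|$ for every $Y\subset X$;
\item[(A2)] $|F(X)-\sum_iF(X_i)|\le\varepsilon|X|$ for every partition of $X$ into sets $X_i$ at mutual distances greater than $R$;
\item[(A3)] $|F(X)-F(TX)|\le\varepsilon|X|$ for every $\eta$-isometry $T\colon X\to\R^N$.
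\end{enumerate}
\end{definition}

By (A3), an admissible function is invariant under isometries. A vector of admissible functions is admissible, and so is $X\mapsto|X|$.

\begin{proposition}\label{prop:admissible}
For every $\varphi\in C_c(\Delta)$, the function $F_\varphi$ is admissible.
\end{proposition}

We need two known results. Say that two diagrams are \textit{$h$-matched} if there is a partial matching of their points such that matched points differ by at most $h$ in each coordinate and unmatched points satisfy $d-b\le2h$.

\begin{lemma}[{Stability; \cite[Chapter~VIII]{EH}, \cite{CSO}}]\label{lem:stability}
If finite sets $X,Y\subset\R^N$ have Hausdorff distance at most $h$, then $\xi_k(X)$ and $\xi_k(Y)$ are $h$-matched. So are the diagrams of two filtrations of one finite complex, if the two entrance times of every simplex differ by at most $h$.
\end{lemma}

For $h>0$, let $\Gamma_h=(h/\sqrt N)\Z^N$. Let $X^h\subset\Gamma_h$ be the set obtained by rounding down all coordinates of the points of $X$. Then $|X^h|\le|X|$, and the Hausdorff distance between $X$ and $X^h$ is at most $h$. The next lemma is essentially the result of \cite{EKK}; we include the short proof.

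\begin{lemma}\label{lem:linear}
For every compact $A\subset\Delta$, there is $C_A$ such that $\xi_k(X)(A)\le C_A|X|$ for all $X$.
\end{lemma}
\begin{proof}
Choose $R,\delta>0$ with $A\subset\{b\le R,\ d-b\ge\delta\}$, and let $h=\delta/3$. Every point of $\xi_k(X)$ in $A$ is matched to a point of $\xi_k(X^h)$ born by radius $R+h$. There are at most $S_k(\cC(X^h,R+h))$ such points. Since $X^h\subset\Gamma_h$, each vertex of this complex lies in a bounded number of simplices.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:admissible}}]
The linear bound follows from Lemma~\ref{lem:linear}. That lemma also gives $|F_\varphi(X)-F_\psi(X)|\le C_A\|\varphi-\psi\|_\infty|X|$ when $\varphi$ and $\psi$ are supported in $A$. Hence (A1)--(A3) pass to uniform limits of test functions with supports in a common compact set. We may therefore assume that
\[
\varphi(b,d)=g(b\wedge R,d\wedge R),
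\]
where $R>0$ and $g$ is a Lipschitz function on $\{0\le b\le d\le R\}$ that vanishes for $d-b\le\delta$, with $\delta>0$.

Now $F_\varphi(X)$ depends only on the complexes $\cC(X,r)$ with $r\le R$. For sets at mutual distances greater than $2R$, these complexes are disjoint unions. This gives (A2) with no error.

Suppose that two diagrams are $h$-matched, with $2h\le\delta$, and that each has at most $C|X|$ points at which $\varphi\ne0$. Unmatched points contribute nothing to the integral of $\varphi$. Hence the two integrals differ by at most
\begin{equation}\label{eq:matched}
C'h|X|,
\end{equation}
where $C'$ depends only on $C$ and $g$.

To prove (A3), note that the minimax theorem gives
\[
\rho(\sigma)^2=\min_y\max_a\sum_{x\in\sigma}a_x|x-y|^2=\max_a\frac12\sum_{x,x'\in\sigma}a_xa_{x'}|x-x'|^2,
\]
where $a$ runs over the probability vectors on $\sigma$. So an $\eta$-isometry $T$ changes $\rho$ by a factor of at most $1+\eta$. The entrance times $\rho(\sigma)\wedge R$ and $\rho(T\sigma)\wedge R$ define two filtrations of the full simplex on $X$, and they differ by at most $\eta R$. Truncation at $R$ changes neither the integral of $\varphi$ nor the number of points at which $\varphi\ne0$. Thus (A3) follows from Lemmas~\ref{lem:stability} and~\ref{lem:linear} and from \eqref{eq:matched}.

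To prove (A1), use the same lemmas and \eqref{eq:matched} to fix $h$ such that
\[
|F_\varphi(X)-F_\varphi(X^h)|\le\varepsilon|X|/2\quad\text{for all }X.
\]
On subsets of $\Gamma_h$, the function $\rho$ takes only finitely many values in $[0,R]$. By inclusion--exclusion, the restriction of $F_\varphi$ to subsets of $\Gamma_h$ is therefore a fixed finite linear combination of the functions $\beta_k^{s,t}$ with $s\le t\le R$. If $Y\subset X$, then $Y^h\subset X^h$ and $|X^h\setminus Y^h|\le|X\setminus Y|$. Each vertex of $\cC(X^h,R)$ lies in a bounded number of simplices. So Lemma~\ref{lem:simplex} gives $|F_\varphi(X^h)-F_\varphi(Y^h)|\le K|X\setminus Y|$, with $K$ independent of $X$ and $Y$. This proves (A1).
\end{proof}

\subsection{Homogeneous Poisson point processes}
In this subsection, $n$ may be a real parameter. For a family $V=(V_n)$ of random vectors in $\R^l$, put
\[
\|V\|_*=\inf\Big\{\varepsilon>0\colon\limsup_{n\to\infty}\frac1n\log\Ex\big[e^{|V_n|/\varepsilon}\big]\le1\Big\}.
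\]
This quantity is homogeneous, and it satisfies the triangle inequality by H\"older's inequality. If $V_n$ is a Poisson variable with mean at most $(a+o(1))n$, then
\begin{equation}\label{eq:omega}
\|V\|_*\le\omega(a):=\frac1{\log(1+1/a)},
\end{equation}
and $\omega(a)\to\omega(0):=0$ as $a\to0$.

Write $\Lambda_V(\theta)=\lim_nn^{-1}\log\Ex[e^{\theta\cdot V_n}]$ when the limit exists. Call $V$ \textit{regular} if $\Lambda_V$ exists and is finite and differentiable on $\R^l$. By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, $V_n/n$ then satisfies the LDP with the good convex rate function
\[
\Lambda_V^*(y)=\sup_\theta\{\theta\cdot y-\Lambda_V(\theta)\},
\]
whose only zero is $\nabla\Lambda_V(0)$. A finite sum of independent regular families is regular. The following lemma is a standard use of exponential approximation; compare \cite{SeY,HKMT}.

\begin{lemma}\label{lem:approx}
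Assume that $\limsup_nn^{-1}\log\Ex[e^{u|V_n|}]<\infty$ for all $u>0$. Assume also that there are regular families $V^j$, each coupled with $V$, such that $\|V-V^j\|_*\to0$.
\begin{enumerate}[\rm(a)]
\item The limit $\Lambda_V$ exists and is finite. The vectors $V_n/n$ satisfy the LDP with the good rate function $\Lambda_V^*$, which has exactly one zero.
\item If $W^j$ are families such that $\Lambda_{W^j}$ exists and $\|V-W^j\|_*\to0$, then $\Lambda_{W^j}\to\Lambda_V$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $I_j=\Lambda_{V^j}^*$, and choose $\varepsilon_j>\|V-V^j\|_*$ with $\varepsilon_j\to0$. By Markov's inequality, for every $\delta>0$,
\begin{equation}\label{eq:expgood}
\limsup_{n\to\infty}\frac1n\log\Prob(|V_n-V_n^j|>\delta n)\le1-\frac\delta{\varepsilon_j}.
\end{equation}
The right side tends to $-\infty$. By \cite[Theorem~4.2.16]{DZ}, $V_n/n$ therefore satisfies the weak LDP with rate function
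\begin{equation}\label{eq:rate}
I(y)=\sup_{\delta>0}\liminf_{j\to\infty}\inf_{B(y,\delta)}I_j.
\end{equation}
The moment assumption gives exponential tightness, so the LDP holds and $I$ is good.

If $|V_n/n-y|<\delta$, then $V_n^j/n\in B(y,2\delta)$ or $|V_n-V_n^j|>\delta n$. The lower bound for $V$, the upper bound for $V^j$ and \eqref{eq:expgood} give
\begin{equation}\label{eq:compare}
I(y)\ge\min\Big\{\inf_{B(y,2\delta)}I_j,\ \frac\delta{\varepsilon_j}-1\Big\}.
\end{equation}
Hence $\limsup_j\inf_{B(y,2\delta)}I_j\le I(y)$. The functions $y\mapsto\inf_{B(y,2\delta)}I_j$ are convex, so this inequality and \eqref{eq:rate} show that $I$ is convex. Under our moment assumption, an LDP with a good convex rate function implies that $\Lambda_V$ exists and is finite, and that $I=\Lambda_V^*$ \cite[Theorem~4.5.10]{DZ}.

Since $I$ is good, it has a zero. Given $\delta$, fix $j$ with $\varepsilon_j<\delta$. By \eqref{eq:compare}, every zero of $I$ lies within $2\delta$ of the only zero of $I_j$. As $\delta$ is arbitrary, the zero of $I$ is unique.

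(b) Fix $\theta$ and $\tau\in(0,1)$. For large $j$, H\"older's inequality gives
\[
\Lambda_{W^j}(\theta)\le(1-\tau)\Lambda_V\Big(\frac\theta{1-\tau}\Big)+\tau,\qquad
\Lambda_V((1-\tau)\theta)\le(1-\tau)\Lambda_{W^j}(\theta)+\tau.
\]
Let $j\to\infty$ and then $\tau\to0$, and use the continuity of the finite convex function $\Lambda_V$.
\end{proof}

We now apply the block decomposition. Regard $\R^m$ as a subspace of $\R^N$. This does not affect \v{C}ech complexes.

\begin{proposition}\label{prop:cube}
Let $F$ be admissible, $\lambda\ge0$ and $v>0$. The family $V_n=F(\cP_{vn}(\lambda))$ satisfies the assumptions of Lemma~{\rm\ref{lem:approx}}, with $V_n^j$ a function of $\cP_{vn}(\lambda)$. In particular,
\[
\hat\Lambda_F(\theta,\lambda)=\lim_{L\to\infty}\frac1L\log\Ex\big[e^{\theta\cdot F(\cP_L(\lambda))}\big]
\]
exists. It is continuous in $\lambda\in[0,\infty)$, and $|\hat\Lambda_F(\theta,\lambda)|\le C_\theta\lambda$.
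\end{proposition}
\begin{proof}
The moment assumption follows from $|F(X)|\le C|X|$. Given $\varepsilon$, take $K$ and $R$ from (A1) and (A2). For $\ell>0$, place $\lfloor(vn)^{1/m}/(\ell+R+1)\rfloor^m$ cubes of side $\ell$ in the window, at mutual distances greater than $R$. Let $V_n'$ be the sum of the values of $F$ on the restrictions of the process to these cubes. The summands are i.i.d.\ and have all exponential moments, so $V'$ is regular.

Let $D_n$ be the number of points outside the cubes. By (A1) and (A2),
\[
|V_n-V_n'|\le2\varepsilon|\cP_{vn}(\lambda)|+KD_n.
\]
Therefore, by \eqref{eq:omega},
\[
\|V-V'\|_*\le2\varepsilon\,\omega(\lambda v)+K\omega\Big(\lambda v\Big(1-\frac{\ell^m}{(\ell+R+1)^m}\Big)\Big).
\]
This becomes arbitrarily small if we choose first $\varepsilon$ and then $\ell$. Thus Lemma~\ref{lem:approx} applies.

The linear bound on $F$ gives $|\hat\Lambda_F(\theta,\lambda)|\le(e^{C|\theta|}-1)\lambda$, and hence continuity at $\lambda=0$. Finally, $e^{\lambda L}\Ex[e^{\theta\cdot F(\cP_L(\lambda))}]$ is a power series in $\lambda$ with positive coefficients. So $\lambda+\hat\Lambda_F(\theta,\lambda)$ is a finite convex function of $\log\lambda$, and it is continuous for $\lambda>0$.
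\end{proof}

\section{Betti numbers in the Euclidean setting}\label{sec:betti}
Throughout this section, $\cM=\R^N$ and $f$ is bounded with compact support. We begin with two general lemmas, then prove Theorem~\ref{thm:tail}, and finally prove Theorem~\ref{thm:betti}.

Given $r>0$, divide $\R^N$ into the \textit{cells} $r(i+[0,1)^N)$, $i\in\Z^N$. For a cell $Q$, let $Q^+$ be the concentric cube made of $7^N$ cells.

\begin{lemma}\label{lem:local}
There is $C_N$ such that, for all finite sets $Y\subset X\subset\R^N$,
\[
|\beta_k(X,r)-\beta_k(Y,r)|\le C_N\sum_{Q\colon Q\cap(X\setminus Y)\ne\emptyset}|X\cap Q^+|^\gamma.
\]
\end{lemma}
\begin{proof}
Call a subset of $X$ \textit{exposed} if it lies in $Q^+$ for some cell $Q$ that meets $X\setminus Y$. We prove the bound with each of the two exponents in the definition of $\gamma$.

Every simplex of $\cC(X,r)\setminus\cC(Y,r)$ is exposed, and so are its faces. On passing from $Y$ to $X$, the dimension of the space of $k$-cycles thus grows by at most the number of exposed $k$-simplices. The same is true for $k$-boundaries, because the boundary of each new $(k+1)$-simplex is a combination of exposed $k$-simplices. This proves the bound with exponent $k+1$.

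For the other exponent, choose $r'\in(r,1.1r)$ such that $\rho$ takes no value in $(r,r']$ on subsets of $X$. Move the points of $X$ into general position, each by less than $r/10$, and so little that the resulting sets $Y'\subset X'$ satisfy $\cC(X',r')\cong\cC(X,r)$ and $\cC(Y',r')\cong\cC(Y,r)$.

The alpha complex of $X'$ consists of the sets $\sigma\subset X'$ for which some point $y$ satisfies $|y-x|=\dist(y,X')\le r'$ for all $x\in\sigma$. It is a subcomplex of the Delaunay complex and has the same Betti numbers as $\cC(X',r')$ \cite[Chapter~III]{EH}. Suppose that $\sigma$ belongs to exactly one of the alpha complexes of $X'$ and $Y'$. Then the corresponding point $y$ lies within $r'$ of a point of $X'\setminus Y'$. So $\sigma$ comes from an exposed set, contained in some $Q^+$. Moreover, $\sigma$ is a Delaunay simplex of the perturbed copy of $X\cap Q^+$ or of $Y\cap Q^+$.

By the upper bound theorem, the Delaunay complex of $M$ points in general position in $\R^N$ has at most $C_NM^{\lceil N/2\rceil}$ simplices \cite{McMullen,Seidel}. Comparing each alpha complex with their intersection by Lemma~\ref{lem:simplex} completes the proof.
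\end{proof}

\begin{lemma}\label{lem:conc}
Let $0<s\le t<\infty$. Then $\beta_k^{s,t}(\cP_n)/n$ converges in $L^1$ to a constant $\bar\beta$. For every $\delta>0$, there is $c>0$ such that, for large $n$,
\begin{enumerate}[\rm(a)]
\item $\Prob(\beta_k^{s,t}(\cP_n)\le(\bar\beta-\delta)n)\le e^{-cn}$;
\item $\Prob(\beta_k^{s,t}(\cP_n)\ge(\bar\beta+\delta)n)\le e^{-cn}$, provided that $s<t$ or $\gamma=1$.
\end{enumerate}
Both bounds also hold for $\fX_n$.
\end{lemma}
\begin{proof}
By the Mecke formula and scaling, the expected number of $(j+1)$-point subsets $\sigma\subset\cP_n$ with $u<\rho(\sigma)\le v$ is at most $C\|f\|_\infty^j(v^{Nj}-u^{Nj})n$. Comparing $(s,t)$ and $(s',t')$ with $(s\vee s',t\vee t')$ by Lemma~\ref{lem:simplex}, we get
\begin{equation}\label{eq:lipschitz}
\Ex\big|\beta_k^{s,t}(\cP_n)-\beta_k^{s',t'}(\cP_n)\big|\le Cn(|s-s'|+|t-t'|),\qquad 0<s'\le t'\le t+1.
\end{equation}
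For small $\varepsilon>0$, choose $\varphi_\varepsilon\in C_c(\Delta)$ between the indicators of $[0,s-\varepsilon]\times(t+\varepsilon,\infty]$ and $[0,s]\times(t,\infty]$. The rate function in Theorem~\ref{thm:diagram} is good and has the single zero $\bar\nu$. So every fixed deviation of $F_{\varphi_\varepsilon}(\cP_n)/n$ from $\bar\nu(\varphi_\varepsilon)$ has exponentially small probability. By Lemma~\ref{lem:linear}, the convergence also holds in $L^1$. Together with \eqref{eq:lipschitz}, this gives
\[
\limsup_{n\to\infty}\Ex\big|\beta_k^{s,t}(\cP_n)/n-\bar\nu(\varphi_\varepsilon)\big|\le C\varepsilon.
\]
Hence $\bar\nu(\varphi_\varepsilon)$ has a limit $\bar\beta$ as $\varepsilon\to0$, and $\beta_k^{s,t}(\cP_n)/n\to\bar\beta$ in $L^1$. Since $\beta_k^{s,t}\ge F_{\varphi_\varepsilon}$, (a) follows.

If $s<t$, there is also a function in $C_c(\Delta)$ between the indicators of $[0,s]\times(t,\infty]$ and $[0,s+\varepsilon]\times(t-\varepsilon,\infty]$. The same argument then gives (b).

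Now let $s=t=r$ and $\gamma=1$. Fix a large integer $\ell$. Let $Y$ be obtained from $\cP_n$ by emptying every cell whose index has a coordinate congruent to $0$, $1$ or $2$ modulo $\ell$. The remaining cells form blocks at mutual distances at least $3r$. Thus $\beta_k(Y,r)$ is a sum of $O(n)$ independent terms. By Lemma~\ref{lem:local}, each term is at most a constant times the number of points in its block. Bernstein's inequality shows that $\beta_k(Y,r)$ exceeds its mean by $\delta n/4$ with exponentially small probability.

Lemma~\ref{lem:local} also gives $|\beta_k(\cP_n,r)-\beta_k(Y,r)|\le CD$, where $D$ counts the points in the union of the cubes $Q^+$ over the emptied cells. The variable $D$ is Poisson, with mean at most $C'n/\ell$ for large $n$, where $C$ and $C'$ do not depend on $\ell$. Choose $\ell$ so that $C\,\Ex[D]\le\delta n/8$. Then $\Prob(CD\ge\delta n/4)$ is exponentially small, and $\Ex[\beta_k(Y,r)]\le(\bar\beta+\delta/4)n$ for large $n$. This proves (b).

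The bounds for $\fX_n$ follow from \eqref{eq:depoisson}.
\end{proof}

\subsection{The upper tail}
The lower bound in Theorem~\ref{thm:tail} comes from planting the following configuration.

\begin{lemma}\label{lem:cluster}
Let $\gamma\ge2$. For every sufficiently large integer $M$, there are a radius $r_M\in[1,2]$ and a set $X_M\subset B(0,3/2)$ of at most $4\gamma M$ points, at mutual distances at least $M^{-3}$, with the following property. If $X'$ is obtained by moving each point of $X_M$ by at most $M^{-7}$, then $\beta_k(X',r_M)\ge M^\gamma$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:tail}}]
By \eqref{eq:depoisson}, it suffices to prove the upper bound for $\cP_n$, and the lower bound for $\cP_n$ with the extra condition $|\cP_n|=n$.

\textit{Upper bound.} Only $O(n)$ cells meet the support of the intensity of $\cP_n$. Their contents are independent, and their point counts are Poisson with means at most $\mu=\|f\|_\infty r^N$. Let $T=n^{1/(8\gamma)}$, and call a cell \textit{dense} if it contains more than $T$ points. Let $D$ be the total number of points in dense cells, and let $Y$ be the set of all other points.

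For a Poisson variable $P$ with mean at most $\mu$ and for large $n$,
\[
\Ex\big[T^{P/2}\one_{\{P>T\}}\big]\le\sum_{i>T}\frac{(\mu\sqrt T)^i}{i!}\le\sum_{i>T}\Big(\frac{e\mu}{\sqrt T}\Big)^i\le2^{-T}.
\]
It follows that $\Prob(D>0)\to0$ and that $\Ex[T^{D/2}]\le(1+2^{-T})^{O(n)}\le2$ for large $n$. Hence
\begin{equation}\label{eq:dense}
\Prob(D\ge u)\le2\exp\Big(-\frac{u\log n}{16\gamma}\Big),\qquad u>0.
\end{equation}

By Lemma~\ref{lem:local}, changing the content of one cell changes $\beta_k(Y,r)$ by at most $2C_N(7^NT)^\gamma=O(n^{1/8})$. The bounded differences inequality \cite{McDiarmid} gives, for every $\varepsilon>0$,
\[
\Prob\big(|\beta_k(Y,r)-\Ex[\beta_k(Y,r)]|\ge\varepsilon n\big)\le2e^{-c_\varepsilon n^{3/4}}.
\]
Since $Y=\cP_n$ with probability tending to one, $\beta_k(Y,r)/n\to\bar\beta$ in probability. The last display then forces $\Ex[\beta_k(Y,r)]/n\to\bar\beta$. Thus, for large $n$,
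\begin{equation}\label{eq:sparse}
\Prob\big(\beta_k(Y,r)\ge(\bar\beta+\delta/2)n\big)\le2e^{-c_{\delta/4}n^{3/4}}.
\end{equation}

A cell that is not dense has fewer points than any dense cell, and each cell lies in $7^N$ of the cubes $Q^+$. Therefore $\sum_{Q\text{ dense}}|\cP_n\cap Q^+|\le2\cdot7^ND$. By Lemma~\ref{lem:local},
\[
\beta_k(\cP_n,r)\le\beta_k(Y,r)+C_N'D^\gamma.
\]
Now combine \eqref{eq:sparse} with \eqref{eq:dense} for $u=(\delta n/(2C_N'))^{1/\gamma}$. Since $\gamma\ge2$, we have $n^{1/\gamma}\log n=o(n^{3/4})$, and the upper bound follows.

\textit{Lower bound.} Let $x_0$ be the center of a ball on which $f$ is bounded away from zero. Put $B_n=B(n^{1/N}x_0,5r)$ and $M=\lceil(2\delta n)^{1/\gamma}\rceil$. Consider the disjoint balls of radius $rM^{-7}/2$ centered at the points of $n^{1/N}x_0+(r/r_M)X_M$. Let $E_1$ be the event that $\cP_n$ has exactly one point in each of these balls and no other point in $B_n$. For some $c_0=c_0(f,r)>0$ and all large $n$,
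\[
\Prob(E_1)\ge c_0(c_0M^{-7N})^{4\gamma M}=\exp\big(-(28N+o(1))(2\delta n)^{1/\gamma}\log n\big).
\]

Let $E_2$ be the event that $|\cP_n\setminus B_n|=n-|X_M|$ and $\beta_k(\cP_n\setminus B_n,r)>(\bar\beta-\delta)n$. The variable $|\cP_n\setminus B_n|$ is Poisson with mean $n-O(1)$, and $|X_M|=O(\sqrt n)$. So the first condition has probability at least a constant times $n^{-1/2}$. By spatial independence and Lemma~\ref{lem:conc}(a), the second condition fails with probability at most
\[
\frac{\Prob(\beta_k(\cP_n,r)\le(\bar\beta-\delta)n)}{\Prob(\cP_n\cap B_n=\emptyset)}=O(e^{-cn}).
\]
Hence $\Prob(E_2)\ge1/n$ for large $n$.

The events $E_1$ and $E_2$ are independent. On their intersection, $|\cP_n|=n$, and the points inside $B_n$ are at distance more than $2r$ from all others. By Lemma~\ref{lem:cluster},
\[
\beta_k(\cP_n,r)\ge M^\gamma+(\bar\beta-\delta)n\ge(\bar\beta+\delta)n.
\]
This proves the lower bound with $C=56N$.
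\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{lem:cluster}}]
As in \cite{EP}, we put the points on short arcs through the vertices of a regular simplex. We compute their distance function near the center of the simplex, and detect homology by linking numbers.

\textit{Step 1: the points.} Choose integers $p$ and $q$ with
\[
q\in\{\gamma,\gamma+1\},\qquad0\le p\le\gamma-1,\qquad k=q-1+p,\qquad N':=q-1+\gamma\le N.
\]
If $k\le2\gamma-2$, take $q=\gamma$ and $p=k-\gamma+1$. Otherwise $\gamma=\lceil N/2\rceil$, which forces $N=2\gamma$ and $k=2\gamma-1$. In that case take $q=\gamma+1$ and $p=\gamma-1$.

We work in $\R^{N'}=\R^{q-1}\times\R^\gamma\subset\R^N$. Let $v_1,\dots,v_q\in\R^{q-1}$ be unit vectors forming a regular simplex centered at the origin, and let $e_1,\dots,e_\gamma$ be the standard basis of $\R^\gamma$. Put $h=M^{-3}$ and $a(u)=(1-u^2+u^2/q)^{1/2}$. The set $X_M$ consists of the points
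\[
x_{i,l}=(a(hl)v_i,\ hl\,e_i),\qquad1\le i\le\gamma,\quad l=0,1,\dots,3M,
\]
together with $x_{q,0}=(v_q,0)$ if $q=\gamma+1$. For large $M$, it has the stated size, location and separation. Put
\[
\tau=\frac{h^2}{4q^2},\qquad r_M^2=1+\tau\Big(p+\frac12\Big).
\]

\textit{Step 2: the distance function.} For $w\in\R^\gamma$, let $y=hw/q$. If $q=\gamma+1$, use the convention $w_q=y_q=0$. Expanding the square gives, for every $z\in\R^{q-1}$ and every point of $X_M$,
\begin{equation}\label{eq:expand}
|(z,y)-x_{i,l}|^2=1+|z|^2-2a(hl)\,z\cdot v_i+|y|^2-qy_i^2+\frac{h^2}q(l-w_i)^2.
\end{equation}
Define
\[
S(w)=4\sum_{i=1}^\gamma\dist(w_i,\Z)^2,\qquad g(\zeta)=\max_{1\le i\le q}\zeta\cdot v_i\quad(\zeta\in\R^{q-1}).
\]
Then $0\le S\le\gamma$ and $g\ge0$, and $\Sigma=\{g\le\gamma\}$ is a simplex with the origin in its interior. The $q$ numbers
\[
c_i(w)=|y|^2-qy_i^2+\frac{h^2}q\dist(w_i,\Z)^2-\tau S(w)
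\]
sum to zero. So there is a unique $z_0(w)\in\R^{q-1}$ with $2z_0(w)\cdot v_i=c_i(w)$ for all $i$, and it is continuous in $w$. The map
\[
\Theta(\zeta,w)=\big(z_0(w)+\tau\zeta/2,\ hw/q\big)
\]
is a homeomorphism of $\R^{N'}$.

Let $\zeta\in\Sigma$, $w\in[-1/2,3M]^\gamma$ and $(z,y)=\Theta(\zeta,w)$. Both $|z|$ and $1-a(hl)$ are $O(M^2h^2)=O(M^{-4})$. In \eqref{eq:expand}, we may thus drop $|z|^2$ and replace $a(hl)$ by $1$, with an error $O(M^{-8})$. Minimizing over $l$ gives $1+\tau(S(w)-\zeta\cdot v_i)+O(M^{-8})$. Minimizing over $i$ then gives
\begin{equation}\label{eq:model}
\dist(\Theta(\zeta,w),X_M)^2=1+\tau\big(S(w)-g(\zeta)\big)+O(M^{-8}).
\end{equation}
The implied constant depends only on $N$, while $\tau$ has order $M^{-6}$.

\textit{Step 3: linked spheres.} Consider the cubes
\[
E=[0,1]^{p+1}\times\{0\}^{\gamma-p-1},\qquad
E'=\{\tfrac12\}^p\times[\tfrac12,\tfrac32]\times[-\tfrac12,\tfrac12]^{\gamma-p-1}.
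\]
With $\partial$ denoting the relative boundary, put $A=\partial(\Sigma\times E)$ and $A'=\{0\}\times\partial E'$. These are spheres of dimensions $k$ and $N'-k-1$.

At a point of $A$, either $g(\zeta)=\gamma$ or at most $p$ coordinates of $w$ are non-integers. At a point of $A'$, we have $\zeta=0$ and at least $p+1$ coordinates of $w$ lie in $\Z+1/2$. Hence
\begin{equation}\label{eq:levels}
S-g\le p\ \text{ on }A,\qquad S-g\ge p+1\ \text{ on }A'.
\end{equation}
The ball $\Sigma\times E$ meets $A'$ in one point only, where $\zeta=0$, the first $p+1$ coordinates of $w$ equal $1/2$ and the others vanish. This intersection is transversal. So $A$ and $A'$ have linking number $\pm1$, and the class of $A$ in $H_k(\R^{N'}\setminus A')$ is non-zero over every field.

For $\alpha\in\{0,\dots,M-1\}^\gamma$, let $A_\alpha$ and $A'_\alpha$ be the translates of $A$ and $A'$ by $(0,3\alpha)$. They also satisfy \eqref{eq:levels}. Both lie in the convex set $\R^{q-1}\times(3\alpha+[-1/2,3/2]^\gamma)$, and these sets are pairwise disjoint. Since $k\ge1$, the class of $A_\alpha$ in $H_k(\R^{N'}\setminus A'_{\alpha'})$ is non-zero if and only if $\alpha=\alpha'$.

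\textit{Step 4: conclusion.} Let $U\subset\R^N$ be the union of the balls of radius $r_M$ centered at the points of $X'$, and let $\pi$ be the orthogonal projection onto $\R^{N'}$. Replacing $X_M$ by $X'$ or by $\pi X'$ changes the left side of \eqref{eq:model} by $O(M^{-7})=o(\tau)$. By \eqref{eq:levels} and the choice of $r_M$, for large $M$ and all $\alpha$,
\[
\Theta(A_\alpha)\subset U,\qquad\pi(U)\cap\Theta(A'_\alpha)=\emptyset.
\]
Thus $\Theta^{-1}\circ\pi$ induces a linear map $H_k(U)\to H_k(\R^{N'}\setminus A'_\alpha)$. It is non-zero on the class of $\Theta(A_\alpha)$ and zero on the classes of the other spheres $\Theta(A_{\alpha'})$. These $M^\gamma$ classes are therefore linearly independent in $H_k(U)$. The nerve lemma completes the proof.
\end{proof}

\subsection{Betti numbers in a cube}
Let $f$ be uniform on $[0,1]^N$, so that $\cP_n$ has the law of $\cP_n(1)$. Write $F=\beta_k^{s,t}$ and $G(X)=(F(X),|X|)$. The function $G$ is translation invariant, and it is additive over sets at mutual distances greater than $2t$. For $w\in\R^2$, define
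\[
J(w)=-\inf_{\delta>0}\limsup_{L\to\infty}\frac1L\log\Prob\big(|G(\cP_L(1))/L-w|<\delta\big)\in[0,\infty].
\]
This function is lower semicontinuous. We obtain matching lower bounds by separating blocks with empty corridors.

\begin{lemma}\label{lem:gluing}
Let $w=\tau_1w_1+\tau_2w_2$, where $\tau_1,\tau_2>0$ and $\tau_1+\tau_2=1$. For every $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log\Prob\big(|G(\cP_n)/n-w|<\delta\big)\ge-\tau_1J(w_1)-\tau_2J(w_2).
\]
If the second coordinate of $w$ is $1$, the same bound holds with the condition $|\cP_n|=n$ added to the event.
\end{lemma}
\begin{proof}
We may assume that $\bar J=\tau_1J(w_1)+\tau_2J(w_2)$ is finite. Fix $\eta\in(0,1/2)$. For $i=1,2$, the definition of $J$ allows us to choose $L_i$ with
\begin{equation}\label{eq:block}
\Prob\big(|G(\cP_{L_i}(1))/L_i-w_i|<\eta^2\big)\ge e^{-L_i(J(w_i)+\eta)}
\end{equation}
and so large that $(1-\eta/2)(L_i^{1/N}+3t)^N<L_i$.

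Cut the window of volume $n$ into three slabs of volumes $(1-\eta/2)\tau_1n$, $(1-\eta/2)\tau_2n$ and $\eta n/2$. Let $n$ be large. For $i=1,2$, place $\lfloor(1-\eta)\tau_in/L_i\rfloor$ \textit{large} cubes of volume $L_i$ in the $i$th slab. In the third slab, place $\lfloor\eta n/(4(s+3t)^N)\rfloor$ \textit{small} cubes of diameter $s$. There is room to keep all cubes at mutual distances at least $3t$. The complement of the large cubes has volume $\eta n+O(1)$.

Require the event in \eqref{eq:block} in each large cube. This has probability at least $e^{-n(\bar J+\eta)}$. The sum of $G$ over the large cubes is then within $\eta^2n+O(1)$ of $(1-\eta)nw$. Independently, the rest of the window is empty with probability $e^{-\eta n-O(1)}$. Letting $\eta\to0$ proves the first claim.

Suppose now that the second coordinate of $w$ is $1$. Then the large cubes contain $n-j$ points, with $1\le j\le2\eta n$. Given their contents, require exactly $j$ further points, all lying in small cubes. The small cubes have total volume $v\ge2c\eta n$, for some $c=c(s,t,N)\in(0,1)$. So this event has conditional probability
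\[
e^{-\eta n-O(1)}\frac{v^j}{j!}\ge e^{-\eta n-O(1)}\Big(\frac vj\Big)^j\ge e^{-\eta n-O(1)}c^{2\eta n}.
\]
The points of a small cube span a full simplex at radius $s$, so they contribute at most $1$ to $F$. All small cubes together contribute $O(\eta n)$. Letting $\eta\to0$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:betti}}]
Lemma~\ref{lem:gluing} shows that $J$ is convex. With $w_1=w_2$, it shows that $G(\cP_n)/n$ satisfies the weak LDP with rate function $J$. Its second claim and \eqref{eq:depoisson} show that $F(\fX_n)/n$ satisfies the weak LDP with the convex rate function $J(\cdot,1)$.

The variables $|\cP_n|/n$ are exponentially tight. Their LDP gives $J(y,a)\ge a\log a-a+1$ for $a\ge0$, and $J(y,a)=\infty$ for $a<0$. Hence $y\mapsto\inf_aJ(y,a)$ is convex and lower semicontinuous, and $F(\cP_n)/n$ satisfies the weak LDP with this rate function.

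Let $I$ be either of the two rate functions. By Lemma~\ref{lem:conc} and Theorem~\ref{thm:tail}, $F/n\to\bar\beta$ in probability for both processes, so $I(\bar\beta)=0$. By Lemma~\ref{lem:conc}(a) and the lower bound for open sets, $I>0$ on $(-\infty,\bar\beta)$.

(a) Here $0\le F(X)\le C|X|$, by Lemma~\ref{lem:linear} if $s<t$, and by Lemma~\ref{lem:local} if $s=t$ and $\gamma=1$. This gives exponential tightness, so the LDP holds and $I$ is good. By Lemma~\ref{lem:conc}(b), $I>0$ on $(\bar\beta,\infty)$.

(b) Given $\delta>0$, choose $\delta'$ with $c(\delta')^{1/\gamma}>C\delta^{1/\gamma}$, where $c$ and $C$ are the constants of Theorem~\ref{thm:tail}. By that theorem, $F/n$ lies in $[\bar\beta+\delta,\bar\beta+\delta']$ with probability $e^{-o(n)}$. The upper bound for compact sets shows that $I$ has a zero in this interval. By convexity, $I=0$ on $[\bar\beta,\bar\beta+\delta]$, and hence on $[\bar\beta,\infty)$.

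It remains to check the upper bound for a closed set $A$. If $A$ meets $[\bar\beta,\infty)$, then $\inf_AI=0$ and the bound is trivial. Otherwise $A\cap[0,\infty)$ is compact, and the bound follows from the weak LDP because $F\ge0$.
\end{proof}

\section{Manifold setting}\label{sec:manifold}
We return to a general manifold $\cM$ and density $\kappa$. Theorem~\ref{thm:diagram} will follow from its finite-dimensional version.

\begin{proposition}\label{prop:manifold}
Let $F$ be admissible, and put $\Lambda(\theta)=\int_\cM\hat\Lambda_F(\theta,\kappa(z))\,dz$.
\begin{enumerate}[\rm(a)]
\item $F(\cP_n)/n$ satisfies the LDP with the good rate function $\Lambda^*$, which has exactly one zero.
\item $F(\fX_n)/n$ satisfies the LDP with the good rate function
\[
y\mapsto\sup_{\theta\in\R^l,\,a>0}\Big\{\theta\cdot y+1-a+\log a-\int_\cM\hat\Lambda_F(\theta,a\kappa(z))\,dz\Big\}.
\]
\end{enumerate}
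\end{proposition}

Following \cite{GTT}, we cut $\cM$ into pieces on which the metric and the density are nearly constant.

\begin{lemma}\label{lem:charts}
For every $\eta>0$, there are finitely many closed cubes $Q_i\subset\R^m$, numbers $\lambda_i\ge0$, and $\eta$-isometries $\psi_i\colon Q_i\to\cM$ of class $C^1$ with disjoint images, with the following property. Let $\kappa'$ be the density of the sum of the images of the measures $\lambda_i\,dx$ under $\psi_i$, and let $\kappa''=\sum_i\lambda_i\one_{\psi_i(Q_i)}$. Then $\|\kappa-\kappa'\|_1\le\eta$ and $\|\kappa-\kappa''\|_1\le\eta$.
\end{lemma}
\begin{proof}
Choose a continuous function $g\ge0$ with compact support in $\cM\setminus\partial\cM$ and $\|\kappa-g\|_1<\eta/2$. Let $O\subset\cM$ be an open neighborhood of $\supp g$ with finite volume, and let $\eta'\in(0,\eta)$.

Each $z\in\supp g$ has a parametrization $\psi$ with $\psi(0)=z$. After a linear change of variables, its derivative at $0$ is an isometry. On a small enough closed ball around $0$, the map $\psi$ is then an $\eta'$-isometry into $O$, and $g\circ\psi$ oscillates by less than $\eta'$. Finitely many images $U_1,U_2,\dots$ of the interiors of such balls cover $\supp g$. Their boundaries have volume zero. So the disjoint open sets $U_j\setminus\bigcup_{j'<j}\bar U_{j'}$ cover $\supp g$ up to a null set.

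In the preimage of each of these sets, choose finitely many disjoint closed cubes, so that the total volume left uncovered in $\cM$ by their images is less than $\eta'$ within $\bigcup_jU_j$. These are the cubes $Q_i$. Let $\psi_i$ be the corresponding restrictions, and let $\lambda_i$ be the minimum of $g$ on $\psi_i(Q_i)$. Then
\[
\|g-\kappa''\|_1\le\eta'(\vol(O)+\max g).
\]
The Jacobian of $\psi_i$ lies between $(1+\eta')^{-m}$ and $(1+\eta')^m$, so $\|\kappa'-\kappa''\|_1\le((1+\eta')^m-1)\|g\|_1$. Taking $\eta'$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:manifold}}]
(a) The family $V_n=F(\cP_n)$ satisfies the moment assumption of Lemma~\ref{lem:approx}. Fix $\varepsilon\in(0,1)$, and take $K,R,\eta$ as in (A1)--(A3). Decrease $\eta$ so that $\eta\le\varepsilon$ and $K\omega(\eta)\le\varepsilon$, and apply Lemma~\ref{lem:charts}.

Let $\cP_n'$ be a Poisson point process of intensity $n\kappa'$, rescaled by $n^{1/m}$. Couple it with $\cP_n$ so that their common part is the rescaled process of intensity $n\min(\kappa,\kappa')$. The size $D_n$ of their symmetric difference is Poisson with mean at most $\eta n$.

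Let $\Pi_{n,i}$ be the preimage of $\cP_n'$ under the $\eta$-isometry $x\mapsto n^{1/m}\psi_i(n^{-1/m}x)$. These are independent Poisson point processes of constant intensities $\lambda_i$ on the cubes $n^{1/m}Q_i$. Put $W_n=\sum_iF(\Pi_{n,i})$. For large $n$, the sets $n^{1/m}\psi_i(Q_i)$ are at mutual distances greater than $R$. Applying (A1) twice, and then (A2) and (A3), we get
\[
|V_n-W_n|\le\varepsilon|\cP_n|+3\varepsilon|\cP_n'|+KD_n.
\]
By \eqref{eq:omega}, $\|V-W\|_*\le(4\omega(2)+1)\varepsilon$. By Proposition~\ref{prop:cube} and independence, $W$ can be approximated arbitrarily well by regular families. Since $\varepsilon$ is arbitrary, Lemma~\ref{lem:approx} applies to $V$.

It remains to show that $\Lambda_V=\Lambda$. We have $\Lambda_W(\theta)=\sum_i\vol(Q_i)\hat\Lambda_F(\theta,\lambda_i)$. Since $|\hat\Lambda_F(\theta,\lambda)|\le C_\theta\lambda$,
\[
\Big|\Lambda_W(\theta)-\int_\cM\hat\Lambda_F(\theta,\kappa''(z))\,dz\Big|\le C_\theta\|\kappa'-\kappa''\|_1\le2C_\theta\varepsilon.
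\]
Let $\varepsilon\to0$ along a sequence for which $\kappa''\to\kappa$ almost everywhere as well as in $L^1$. The function $\hat\Lambda_F(\theta,\cdot)$ is continuous with linear growth. By the generalized dominated convergence theorem, the integral tends to $\Lambda(\theta)$. Lemma~\ref{lem:approx}(b) now gives $\Lambda_V=\Lambda$.

(b) Apply (a) to the admissible function $G(X)=(F(X),|X|)$, and call the rate function $J$. By \eqref{eq:depoisson},
\[
\Prob\big(|F(\fX_n)/n-y|<\delta\big)\le3\sqrt n\,\Prob\big(|G(\cP_n)/n-(y,1)|<\delta\big).
\]
One of the sets $\fX_n$ and $\cP_n$ contains the other. By (A1), for every $\delta>0$ there is $\eta\in(0,\delta)$ such that $|N_n-n|<\eta n$ implies $|F(\fX_n)-F(\cP_n)|<\delta n$. Therefore
\[
\Prob\big(|F(\fX_n)/n-y|<2\delta\big)\ge\Prob\big(|G(\cP_n)/n-(y,1)|<\eta\big).
\]
These two bounds give the weak LDP for $F(\fX_n)/n$ with rate function $J(\cdot,1)$. The variables are uniformly bounded, so the LDP holds and the rate function is good.

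Finally, the power series for a Poisson expectation gives, for $a>0$,
\[
\Ex\big[a^{|\cP_L(\lambda)|}e^{\theta\cdot F(\cP_L(\lambda))}\big]=e^{(a-1)\lambda L}\,\Ex\big[e^{\theta\cdot F(\cP_L(a\lambda))}\big].
\]
Thus $\hat\Lambda_G((\theta,\log a),\lambda)=(a-1)\lambda+\hat\Lambda_F(\theta,a\lambda)$. Since $\int_\cM\kappa\,dz=1$, this yields the stated formula for $J(y,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:diagram}}]
The limit $\hat\Lambda_k^{(m)}$ exists and is finite by Propositions~\ref{prop:admissible} and~\ref{prop:cube}. For $\varphi_1,\dots,\varphi_l\in C_c(\Delta)$, Proposition~\ref{prop:manifold} applies to $F=(F_{\varphi_1},\dots,F_{\varphi_l})$, and $\hat\Lambda_F(\theta,\lambda)=\hat\Lambda_k^{(m)}(\sum_i\theta_i\varphi_i,\lambda)$.

Regard the normalized diagrams as elements of the algebraic dual of $C_c(\Delta)$, with the topology of pointwise convergence. All their finite-dimensional projections satisfy LDPs with good rate functions. By the Dawson--G\"artner theorem \cite[Theorem~4.6.9]{DZ}, the LDP holds in this dual, with a good rate function equal to the supremum of the finite-dimensional ones. This supremum is $I^{\rm Poi}$ for $\cP_n$ and $I^{\rm bin}$ for $\fX_n$. By the Riesz representation theorem, the Radon measures form the closed subset of positive functionals, and the induced topology is the vague topology. The LDP restricts to this closed subset \cite[Lemma~4.1.5]{DZ}.

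Both rate functions are suprema of affine functions, so they are convex. If $I^{\rm Poi}(\nu)=0$, then for every $\varphi$, the number $\nu(\varphi)$ is the unique zero given by Proposition~\ref{prop:manifold}(a) for $F_\varphi$. Hence $I^{\rm Poi}$ has at most one zero.

By Lemma~\ref{lem:linear}, $|\nu_k(\lambda)(\varphi)|\le C_\varphi\lambda$, so $\bar\nu$ is a Radon measure. Jensen's inequality gives $\hat\Lambda_k^{(m)}(\varphi,\lambda)\ge\nu_k(\lambda)(\varphi)$. Integrating over $\cM$, we obtain $I^{\rm Poi}(\bar\nu)=0$.

Taking $a=1$ shows that $I^{\rm bin}\ge I^{\rm Poi}$. The good rate function $I^{\rm bin}$ has a zero, which must therefore be $\bar\nu$. This completes the proof.
\end{proof}

\end{document}
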